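\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf On the Lipschitz regularity of $p$-harmonic mappings between metric spaces
\footnotetext{2020 {\it Mathematics Subject Classification}: 58E20, 46E35, 53C23.\endgraf
{\it Key words and phases}: upper gradients, Dirichlet problem, Alexandrov spaces, CAT(0) spaces.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Huang, Wang and Xu asked whether a curvature bound on the source makes minimizers of the upper gradient energy locally Lipschitz. We show that it does not, even for a Euclidean target and a source of nonnegative curvature in the sense of Alexandrov. Under a lower Ricci bound, Lipschitz continuity already fails in dimension four. In contrast, minimizers from Alexandrov surfaces into CAT(0) spaces are locally Lipschitz.
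\end{abstract}

\tableofcontents

\section{Introduction}

The Dirichlet energy of a smooth map is the integral of the squared Hilbert--Schmidt norm of its differential. For maps $u\colon\Omega\subset X\to Y$ between metric spaces it has several substitutes. The Korevaar--Schoen energy \cite{KS} retains the Hilbert--Schmidt norm. The upper gradient energy
\[E^p(u)=\int_\Omega g_u^p\,d\mu,\]
where $g_u$ is the minimal weak upper gradient \cite{HKST}, corresponds to the operator norm. On Euclidean domains it is also called the Reshetnyak energy.

For the Korevaar--Schoen energy with $p=2$ and a CAT(0) target, interior regularity is well understood. Minimizers are locally Lipschitz when the source is a Riemannian manifold \cite{KS}, an Alexandrov space (Zhang--Zhu \cite{ZZ}), or an RCD$(K,N)$ space (Gigli \cite{Gi}, Mondino--Semola \cite{MS}). See \cite{Ge,HW} for recent extensions. For real-valued functions the two energies agree up to a constant, and Lipschitz continuity under a heat semigroup curvature condition goes back to Koskela--Rajala--Shanmugalingam \cite{KRS}.

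Much less is known about maps that minimize $E^p$. Guo, Huang, Wang and Xu \cite{GHWX} solved the Dirichlet problem for $E^p$ in great generality. They asked whether the solutions are H\"older continuous, and whether for $p=2$ they are locally Lipschitz under a curvature assumption as in \cite{ZZ} or \cite{KRS}. The closest results we know give H\"older continuity when $p$ equals the dimension of a Euclidean source \cite{LW,GX}.

This paper answers the Lipschitz question. Some restriction on the target is clearly needed, as the map $x/|x|$ into the sphere suggests. Our first main result says that the answer is negative even for the best possible target and the stronger of the two curvature assumptions. All spaces below carry their Hausdorff measure.

\begin{thm}\label{main}
Let $1<p<\infty$. For every sufficiently large $n$ there are an $n$-dimensional Alexandrov cone $X$ of nonnegative curvature with vertex $o$, bi-Lipschitz to $\R^n$, and a nonzero map $u\colon X\to\R^3$, homogeneous of some degree $\alpha\in(0,1)$, such that on $\Omega=B(o,1)$
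\[E^p(u)=\inf\{E^p(v):v\in N^{1,p}(\Omega,\R^3),\ Tv=Tu\}.\]
No solution of this Dirichlet problem is Lipschitz in a neighborhood of $o$.
\end{thm}

Here $T$ is the trace operator. The ball $\Omega$ is bi-Lipschitz to a Euclidean ball, so it is admissible in the sense of \cite{GHWX}. Thus the theorems of \cite{ZZ,Gi,MS} have no analogue for the upper gradient energy.

The dimension in Theorem \ref{main} is not explicit. If only the Ricci curvature is bounded below, there is an explicit example in dimension four. It satisfies the hypotheses of \cite{KRS}.

\begin{thm}\label{ricci}
For every $1<p<\infty$, the conclusion of Theorem \ref{main} holds for a map into $\R^2$ from an $\mathrm{RCD}(0,4)$ cone over a smooth metric on $S^3$. This metric can be taken arbitrarily close to the round one.
\end{thm}

In dimension two the answer is positive.

\begin{thm}\label{two}
Let $\Omega$ be an open subset of a two-dimensional Alexandrov space, disjoint from the boundary of that space, and let $Y$ be a complete $\mathrm{CAT}(0)$ space. Then every minimizer of $E^2$ in $N^{1,2}(\Omega,Y)$ has a locally Lipschitz representative. If $\Omega=B(0,2)\subset\R^2$, then $g_u^2\le3E^2(u)$ almost everywhere in $B(0,\frac12)$.
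\end{thm}

Let us describe the ideas behind the proofs. Suppose that $du$ has a simple largest singular value, with image direction $e$, and put $\sigma=e\cdot du$. Then $u$ is minimizing as soon as $|\sigma|^{p-2}\sigma^\sharp$ is divergence free and $e$ is constant along its flow lines. Unlike in the scalar case, $\sigma$ need not be closed. For $p=2$ in $\R^3$ it is a Beltrami field, and the Bochner formula acquires a term in $|d\sigma|^2$ with the unfavorable sign.

To let this term dominate we take a warped product with a sphere of large dimension, a familiar device in Ricci geometry. This concentrates the measure near one point of the base, where we model the flow on a fibration of Euclidean space by skew lines. The main difficulty is global: $e$ must be a smooth nonconstant first integral of a gradient flow, so we have to build a potential with a whole disc of maxima on a positively curved base.

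Theorem \ref{ricci} uses a different mechanism, in which the largest singular value is double. Theorem \ref{two} combines the Hopf differential and Morrey's isoperimetric growth argument with the theory of length-minimizing discs \cite{PS,LWa}.

Our examples are H\"older continuous, and we do not address the H\"older part of the question in \cite{GHWX}. The following case also remains open.

\medskip\noindent
\textbf{Open question:} \textit{Are minimizers of $E^2$ from domains in $\R^n$, $n\ge3$, into $\R^m$ locally Lipschitz?}
\medskip

Section \ref{pre} collects the preliminaries. Section \ref{scalar} constructs the scalar model, and Section \ref{twist} twists it to prove Theorem \ref{main}. Sections \ref{four} and \ref{plane} contain the proofs of Theorems \ref{ricci} and \ref{two}.

\section{Preliminaries}\label{pre}

\subsection{Minimizers and calibrations}
We refer to \cite{HKST} for the spaces $N^{1,p}(\Omega,Y)$. A map is a \emph{minimizer} if its energy does not exceed that of any map which agrees with it outside a compact subset of $\Omega$. Solutions of the Dirichlet problem are minimizers. For maps from a Riemannian manifold to $\R^m$, $g_u$ is the operator norm $\|du\|$.

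The next lemma is the usual calibration argument, in the form we need.

\begin{lem}\label{cal}
Let $X$ be a cone with vertex $o$ and $\rho=d(o,\cdot)$. Suppose that $X$ is identified with $\R^n$ by a bi-Lipschitz map which preserves $\rho$ and commutes with dilations, and that its metric is smooth and Riemannian off a finite union $\mathcal S$ of linear subspaces of codimension at least two.

Let $u\colon X\to\R^m$ be nonzero, homogeneous of degree $\alpha\in(1-\frac1p,1)$, Lipschitz on $\{\rho=1\}$ and smooth off $\mathcal S$. Suppose that a smooth $\R^m$-valued vector field $\Sigma$ on $X\setminus\mathcal S$ satisfies
\begin{equation}\label{stress}
\dv\Sigma=0,\qquad\langle\Sigma,du\rangle=\|du\|^p,\qquad\langle\Sigma,L\rangle\le\|du\|^{p-1}\|L\|
\end{equation}
for all linear maps $L\colon T_xX\to\R^m$. Then $u$ solves the Dirichlet problem on $B(o,1)$ for its own trace, and no solution is Lipschitz near $o$.
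\end{lem}

\begin{proof}
We have $|\Sigma|\le C\rho^{-(1-\alpha)(p-1)}$. Hence $\Sigma\in L^{p/(p-1)}(\Omega)$, and the integral of $|\Sigma|$ over the $\eta$-neighborhood of $\mathcal S$ in $\Omega$ is $o(\eta)$. Cutting off near $\mathcal S$ gives $\int\langle\Sigma,d\varphi\rangle=0$ for compactly supported Lipschitz $\varphi$, and then for all $\varphi\in W_0^{1,p}$. If $Tv=Tu$, we may take $\varphi=v-u$ and obtain
\[\int g_u^p=\int\langle\Sigma,dv\rangle\le\int g_u^{p-1}g_v.\]
By H\"older's inequality $E^p(u)\le E^p(v)$, with equality only if $g_v=g_u$. Finally, $g_u$ is nonzero and homogeneous of negative degree, so it is unbounded near $o$.
\end{proof}

\subsection{Warped products}
We use the following special case of a theorem of Alexander and Bishop \cite[Theorem 2.3]{AB}.

\begin{thm}\label{AB}
Let $(M,h)$ be a compact Riemannian manifold with boundary and $\sec_h\ge1$. Let $W$ be smooth and positive in the interior, with $W=0$ and $0<|\nabla W|\le1$ on $\partial M$, and assume $\nabla^2W+Wh\le0$. Then $M\times_WS^N$ has curvature at least $1$ in the sense of Alexandrov. Consequently, the cone over it has nonnegative curvature.
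\end{thm}

Note that the assumptions on $W$ make $\partial M$ convex. We abbreviate
\[\cP(h,W)=\nabla_h^2W+Wh.\]

\subsection{Notation}
Write $x=(t,s,z)\in\R\times\R\times\C=\R^4$, $r=|x|$, $\xx=\sqrt{1+r^2}$, $\varrho=\arctan r$ and $e_t=(1,0,0)$. The map $x\mapsto(1,x)/\xx$ pulls the round metric of $S^4$ back to $h_0=d\varrho^2+\sin^2\!\varrho\,g_{S^3}$. Put
\[F_0=t/\xx,\qquad Z_0=\nabla^{h_0}F_0=\xx\,\partial_t.\]
Passing to $1$-homogeneous extensions on $\R^5$, one sees that
\begin{equation}\label{gn}
\cP\bigl(h_0,(1-\psi)/\xx\bigr)=-\partial^2\psi/\xx,
\end{equation}
where $\partial^2$ is the Euclidean Hessian.

An object is \emph{symmetric} if it is invariant under the reflection $J\colon t\mapsto-t$, under $s\mapsto-s$, and under $O(2)$ acting on $z$. The symbol $O(r^k)$ denotes a smooth tensor vanishing to order $k$ at $0$, and $O(\e r^k)$ denotes $\e$ times such a tensor, bounded in every $C^j$ independently of $\e$. We fix a smooth nondecreasing function $\chi$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$.

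\section{A scalar model on the four-ball}\label{scalar}

The aim of this section is the following construction.

\begin{prop}\label{model}
There are $R,\kappa_0,\mu,c>0$ and, on $M=\{r\le R\}$, a metric $h$ and functions $W,F$, depending smoothly on $\kappa\in[0,\kappa_0]$, with the following properties, where $Z=\nabla^hF$.
\begin{enumerate}
\item[(i)] $h$, $W$ and $F/t$ are smooth and symmetric, and $F/t>0$. The function $W$ is positive in the interior, $W=0$ and $dW\ne0$ on $\partial M$, and
\begin{equation}\label{ZW}ZW=-FW.\end{equation}
\item[(ii)] $\sec_h\ge1+cr^2$ and $\cP(h,W)\le-c\,(ds^2+r^4|dx|^2)$.
\item[(iii)] Near $0$ the data do not depend on $\kappa$, and with $W_0=(1-\mu s^2)/\xx$,
\[h=h_0+O(r^4),\qquad W=W_0+O(r^6),\qquad F=F_0+O(r^5).\]
\item[(iv)] There are a smooth symmetric real function $\mathsf a$ with $\mathsf a(0)=1$, continuous in $\kappa$ for the $C^\infty$ topology, and a smooth positive density $\nu$, such that $A=\mathsf az$ satisfies
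\[ZA=0,\qquad\dv_\nu Z=-(4+\kappa)F.\]
\end{enumerate}
\end{prop}

We begin with the boundary values of $F$. For $0<\delta<1$ let $k=(t^2+s^2+\delta|z|^2)^{1/2}$ be the support function of the ellipsoid $K=\{t^2+s^2+|z|^2/\delta\le1\}$. Put $f_\delta=\partial_tk=t/k$, regarded as a function on $S^3$.

\begin{lem}\label{sphere}
Given $\eta>0$, there are $\delta,\kappa_0>0$ and a symmetric function $\zeta$ on $S^3$, smooth in $\kappa\in[0,\kappa_0]$, such that $\|\zeta\|_{C^2}<\eta$ and $f=f_\delta e^\zeta$ has the following properties.
\begin{enumerate}
\item[(a)] The critical set of $f$ is $\cD\cup J\cD$, where $\cD\ni e_t$ is a closed disc on which $f=1$.
\item[(b)] On a superlevel set $\cU\supset\cD$ of $f$ there are smooth functions $A\colon\cU\to\C$ and $\xi\colon\cU\to\R$ with
\[\langle\nabla f,\nabla A\rangle=0,\qquad\dv(e^\xi\nabla f)=-(1+\kappa/3)fe^\xi.\]
The map $A$ is $O(2)$-equivariant, even in $s$, continuous in $\kappa$, and has rank two at $e_t$.
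\end{enumerate}
\end{lem}

\begin{proof}
Write $t+is=\sqrt{1-|z|^2}\,e^{i\vartheta}$. Then $f_\delta=e^{-U_\delta}\cos\vartheta$, where $U_\delta=\frac12\log\bigl(1+\frac{\delta|z|^2}{1-|z|^2}\bigr)$. For small $b>0$ put
\[U=\chi(|z|/b-1)\,U_\delta,\qquad m=(1-|z|^2)\bigl(1+\kappa/3+e^U\Delta e^{-U}\bigr)-1.\]
Define $f$ to be odd in $t$ and, for $t\ge0$,
\[f=\cos\vartheta\,\exp\Bigl(-U-\tfrac12m\vartheta^2\Bigl[1-\chi\Bigl(\frac{\vartheta^2+|z|^2}{b^2}-4\Bigr)\Bigr]\Bigr).\]
For $\delta=\kappa=0$ we have $m=-|z|^2$ and $\|\zeta\|_{C^2}=O(b^2)$. So $\|\zeta\|_{C^2}<\eta$ if we first take $b$ small and then $\delta,\kappa_0$ small. With these choices $\partial_\vartheta\log f=-\tan\vartheta+O(b^2|\vartheta|)$. Since $U$ is strictly increasing for $|z|>b$, and $df\ne0$ on $\{t=0\}$, (a) holds with $\cD=\{\vartheta=0,\ |z|\le b\}$. The choice of $m$ gives
\begin{equation}\label{eig}
\Delta f+(1+\kappa/3)f=0\qquad\text{on }\{\vartheta=0,\ |z|\le2b\}.
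\end{equation}

Let $\varphi_\tau$ be the flow of $\nabla f$. Small superlevel sets $\cU$ are forward invariant, and $|\vartheta\circ\varphi_\tau|\le Ce^{-\tau/2}$ on them. We claim that if $E$ is smooth on $\cU$ and vanishes on $\{\vartheta=0\}$, then
\[I[E]=\int_0^\infty E\circ\varphi_\tau\,d\tau\]
is smooth on $\cU$. It then satisfies $\langle\nabla f,\nabla I[E]\rangle=-E$.

Indeed, $\nabla^2f\le0$ on $\cD$. Given $\eta'>0$, we therefore have $\nabla^2f\le\eta'$ on a smaller superlevel set. There the variational equations give, by induction on $j$, the bound $C_je^{j\eta'\tau}$ for the $j$-th derivatives of $\varphi_\tau$. Interpolating between $C^0$ and $C^{2j}$, we get locally
\[\|E\circ\varphi_\tau\|_{C^j}\le C_je^{(j\eta'-1/4)\tau}.\]
Take $\eta'<1/(4j)$. Every orbit in $\cU$ enters the smaller set, so $I[E]\in C^j(\cU)$ for all $j$. The estimates are uniform in $\kappa$.

By \eqref{eig} we may take $\xi=I[\Delta f+(1+\kappa/3)f]$. Next let $\chi_1(|z|)$ equal $1$ for $|z|\le b/2$ and $0$ for $|z|\ge b$, and put $a=z+I[\chi_1\langle\nabla f,\nabla z\rangle]$. Then $a=z$ on $\{\vartheta=0\}$, and $\langle\nabla f,\nabla a\rangle=0$ where $|z|\le b/2$. After shrinking $\cU$ we have $|a-z|<b/4$. Set $A=\chi_1(4|a|)\,a$.
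\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
\emph{Step 1: the outer part.}
Choose $h_*=d\varrho^2+S(\varrho)^2g_{S^3}$ on $\{r\le1\}$, with $S$ close to $\sin$ in $C^2$, $S=\sin$ for $r\le0.2$, and $S''+S<0$ for $r>0.2$. Then $S'^2+S^2<1$, and hence $\sec_{h_*}>1$, for $r>0.2$. Let $R$ be the radius at which $S^2=1/3$; it is close to $1/\sqrt2$. Put
\[\psi_*(r)=\tfrac12(r/R+r^2/R^2),\qquad W_*=(1-\psi_*)/\xx.\]
By \eqref{gn}, $\cP(h_*,W_*)<0$ for $0<r\le R$, provided $S$ is close enough to $\sin$. Let $F_*(\varrho)>0$ solve $F_*'W_*'=-F_*W_*$. Then $F_*'>0$ for $r<R$, and
\begin{equation}\label{end}F_*'=0,\qquad F_*''=-F_*\qquad\text{at }r=R.\end{equation}
For any function $f$ of $\omega=x/r$, the triple $(h_*,W_*,F_*f)$ satisfies \eqref{ZW}.

We shall use twice the following observation. If $\langle\nabla F,\nabla W\rangle_h=-\lambda FW$ with $\lambda>0$, then $(\lambda h,W,F)$ satisfies \eqref{ZW}.

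Apply it on $\{r\ge0.3\}$ to $W_*$ and $F=F_*f_\delta\exp(\chi_2\zeta)$, where $\chi_2=\chi(10r-5)$. Here $\lambda=1-\zeta\langle\nabla\chi_2,\nabla\log W_*\rangle$. There is therefore an $\eta>0$, independent of $\delta$, such that $\|\zeta\|_{C^2}<\eta$ preserves the strict inequalities $\sec>1$ and $\cP<0$. Fix $\delta$ and $\zeta$ by Lemma \ref{sphere}. We have obtained a triple on $\{0.3\le r\le R\}$ which equals $(h_*,W_*,F_*f_\delta)$ for $r\le0.5$ and $(h_*,W_*,F_*f)$ for $r\ge0.6$.

\smallskip\emph{Step 2: the inner part.}
We now work on $\{r\le0.4\}$. For small $\ell>0$ let
\[D=\operatorname{dist}(x,\ell K),\qquad\gamma(D)=\int_0^D\chi(y/\ell)\psi_*'(y)\,dy,\qquad\psi_\ell=\gamma(D).\]
The function $\psi_\ell$ is smooth and convex, vanishes on $\ell K$, and converges smoothly to $\psi_*$ away from $0$ as $\ell\to0$. For small $\mu\ge0$ put
\[h=d\varrho^2+(S-\mu^2\varrho^5)^2g_{S^3},\qquad W=\bigl(1-\psi_\ell-\mu s^2-\mu r^6\bigr)/\xx.\]

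Let $\ell$ be small and then $\mu>0$ be small. We check (ii). The function $\tilde S=S-\mu^2\varrho^5$ satisfies $\tilde S''+\tilde S\le-20\mu^2\varrho^3$. By integration $1-\tilde S'^2-\tilde S^2\ge c\mu^2\varrho^4$, which gives the curvature bound. For $r\le0.2$, \eqref{gn} gives $\cP(h_0,W)\le-c\mu(ds^2+r^4|dx|^2)$, and replacing $h_0$ by $h$ changes $\cP$ by $O(\mu^2r^4)$. For $r\ge0.2$ we have $\cP<0$ by continuity.

The function $\mathcal E=1+\langle\nabla W,\nabla F_0\rangle/(WF_0)$ is smooth, because the numerator is odd in $t$. It vanishes identically for the pair $(h_0,W_0)$, so $\mathcal E=O(r^4)$. The flow $\varphi_\tau$ of $\nabla\log W$ decreases $r$, and $0$ is a nondegenerate maximum of $W$. Hence $\varphi_\tau\to0$ exponentially in every $C^j$, and
\[F=F_0\exp\int_0^\infty\mathcal E\circ\varphi_\tau\,d\tau\]
is smooth and depends continuously on $\mu\ge0$. It satisfies \eqref{ZW} and $F=F_0+O(r^5)$. This gives (iii).

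\smallskip\emph{Step 3: matching.}
We claim that for $\mu=0$ and a suitable normalization of $F_*$,
\begin{equation}\label{conv}
F/\ell\to F_*f_\delta\quad\text{smoothly on }\{0.3\le r\le0.4\}\text{ as }\ell\to0.
\end{equation}
Put $\mathsf T=\xx F$. On $\ell K$ we have $\mathsf T=t$. For $r\le0.2$, equation \eqref{ZW} says that the $1$-homogeneous extensions of $F$ and $W$ have orthogonal gradients. In terms of Euclidean derivatives this reads
\[(x+\nabla\psi_\ell/\Theta)\cdot\nabla\mathsf T=\mathsf T,\qquad\Theta=1-\psi_\ell+x\cdot\nabla\psi_\ell\ge1.\]
Outside $\ell K$ write $x=\ell\nabla k(\omega)+D\omega$ with $\omega\in S^3$. Then $\mathsf T=\ell f_\delta(\omega)$ at $D=0$, and the characteristic equations are
\[\frac{d\omega}{dD}=\frac\ell V\,(\ell\,\partial^2k+D)^{-1}\nabla_{S^3}k,\qquad\frac{d\mathsf T}{dD}=\frac{\mathsf T}V,\qquad V=\ell k+D+\frac{\gamma'}\Theta.\]
Here $V\ge c(\ell+\chi(D/\ell))$, and the $\omega$-derivatives of $V$ are $O(\ell)$.

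On $0\le D\le\ell$, the right side of the first equation and $1/V$ are bounded by $C/(\ell+\chi(D/\ell))$, together with all their $\omega$-derivatives. The integral of this bound tends to $0$ by dominated convergence. On $\ell\le D\le0.1$, the right side of the first equation and its $\omega$-derivatives are $O(\ell/D)$, while $1/V$ is bounded and converges to a function of $D$ alone.

Thus the flow in $\omega$ from $D=0$ to $D=0.1$ tends smoothly to the identity, and $\mathsf T/\ell$ converges smoothly on $\{D=0.1\}$ to a positive multiple of $f_\delta$. Beyond this hypersurface the coefficients of the transport equation \eqref{ZW} converge smoothly, and \eqref{conv} follows.

Take $\ell$ small and then $\mu>0$ small. On $\{0.3\le r\le0.4\}$ the triple $(h,W,F/\ell)$ is then as close as we like to $(h_*,W_*,F_*f_\delta)$. Interpolate between them with a radial cutoff, and restore \eqref{ZW} by the observation in Step 1. The factor $\lambda$ is smooth by oddness in $t$, equals $1$ outside the annulus, and is $C^2$-close to $1$. So the strict inequalities persist. After replacing $F_*$ by $\ell F_*$, we have (i)--(iii) on $M$.

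\smallskip\emph{Step 4: proof of (iv).}
By \eqref{ZW}, $Z$ is tangent to $\partial M$ and has no interior zero with $t\ne0$. It has no zero with $t=0$ either, since $F/t>0$. So its zero set is $\cD\cup J\cD\subset\partial M$. As $Z$ is a gradient, every nonconstant orbit runs from $J\cD$ to $\cD$ and crosses $\{t=0\}$.

On the forward invariant neighborhood $\mathcal V=\{r>0.6,\ \omega\in\cU\}$ of $\cD$ we have $Z=F_*'f\,\partial_\varrho+F_*S^{-2}\nabla f$. Hence $A(\omega)$ is a first integral there. For $\nu=\nu_1(\varrho)\,d\varrho\,e^\xi\vol_{S^3}$ we compute
\[\dv_\nu Z=f\Bigl(F_*''+F_*'\frac{\nu_1'}{\nu_1}-\frac{1+\kappa/3}{S^2}F_*\Bigr).\]
Setting this equal to $-(4+\kappa)F_*f$ determines $\nu_1'/\nu_1$. The result is smooth up to $r=R$ by \eqref{end}, because $S^2=1/3$ there.

Now suppose that $E$ is smooth on $M$ and odd in $t$, and that $Zv=E$ on $\mathcal V$. The flow extends $v$ to a smooth solution on $M\setminus J\cD$. The function $v\circ J$ solves the same equation and agrees with $v$ on $\{t=0\}$, hence on all nonconstant orbits. So $v$ extends to a smooth even function on $M$. Apply this to $v=A$ with $E=0$, and to $v=\log(\nu/\vol_h)$ with $E=-\Delta_hF-(4+\kappa)F$.

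Equivariance gives $A=\mathsf az$ with $\mathsf a$ smooth, real and symmetric. The orbit of $0$ is the $t$-axis and tends to $Re_t$, so $A$ has rank two at $0$. Thus $\mathsf a(0)\ne0$, and we divide $A$ by this number.
\end{proof}

\section{A counterexample on an Alexandrov space}\label{twist}

Take the data of Proposition \ref{model} with $\kappa=\e^2$, where $\e>0$ is small. A dot denotes the real inner product. Put
\[\beta=(iA)\cdot dA=\mathsf a^2\,(iz)\cdot dz,\qquad\theta=dF+\e W\beta,\qquad G=(F^2+ZF)^{1/2}.\]
Then $\beta(Z)=0$ and $\theta(Z)=ZF$. The function $G$ is smooth and bounded below independently of $\e$. By (iii), $Z=Z_0+O(r^4)$ and $G=1+O(r^4)$.

\subsection{Twisting the metric}
We keep $Z$ fixed and change the metric so that $Z$ becomes dual to $\theta$.

\begin{lem}\label{tw}
For small $\e$ there is a metric $h_\e=h+O(\e)$ with $h_\e(Z,\cdot)=\theta$, such that $(h_\e,W)$ satisfies Proposition \ref{model}(ii) with a smaller $c$. Near $0$ we have $h_\e=\Phi^*h_0+O(r^4)$, where $\Phi$ preserves $r$, fixes the $t$-axis pointwise, and satisfies $d\Phi(0)=\mathrm{Id}$ and $\det d\Phi=1+\e^2t^2$ on that axis.
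\end{lem}

\begin{proof}
The form $\eta=(W\,dF-F\,dW)/G^2$ satisfies $\eta(Z)=W$ by \eqref{ZW}. So $h+\e(\eta\otimes\beta+\beta\otimes\eta)$ makes $Z$ dual to $\theta$. This condition is affine in the metric, and the inequalities in (ii) are strict away from $0$. By a partition of unity it suffices to construct $h_\e$ on a fixed neighborhood of $0$.

Let $\mathsf b(s,z)$ be the restriction of $\xx W\mathsf a^2$ to $\{t=0\}$, so that $\mathsf b(0)=1$. Define
\[\Phi(t,s,z)=\bigl(t\sqrt{1-\e^2\mathsf b^2|z|^2},\ s,\ z+i\e\mathsf b\,tz\bigr),\qquad k_\e=\Phi^*h_0-h_0=O(\e).\]
This map has the stated properties and also preserves $s$.

Its $1$-homogeneous extension $\tilde\Phi$ to $\R^5\ni(x_0,t,s,z)$ preserves the norm and has the form $(x_0,0,s,z)+tv$. Here $v$ is a unit vector independent of $t$, with components only in the $t$ and $z$ directions, and its $z$-component is $i\e\mathsf bz/x_0$. Therefore
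\[\partial_t\tilde\Phi\cdot d\tilde\Phi=dt+\e\mathsf b\,(iz)\cdot dz/x_0.\]
Restricting to the unit sphere and returning to the coordinates $x$, we obtain
\[k_\e(Z_0,\cdot)=\e\,\mathsf b\,\xx^{-1}(iz)\cdot dz.\]

From $ZA=0$ we get $\partial_t\mathsf a=O(r^3)$, and (iii) gives $\partial_t(\xx W)=O(r^5)$. It follows that
\[\pi:=\e W\beta-k_\e(Z,\cdot)=O(\e r^4).\]
With $\eta_0=dF/ZF$, put
\[q_\e=\pi\otimes\eta_0+\eta_0\otimes\pi-\pi(Z)\,\eta_0\otimes\eta_0,\qquad h_\e=h+k_\e+q_\e.\]
Then $q_\e=O(\e r^4)$, $q_\e(Z,\cdot)=\pi$ and $h_\e(Z,\cdot)=\theta$.

Let $\mathcal R(h)$ be the curvature tensor of $h$ minus the tensor of constant curvature one. It is a smooth function of the $2$-jet of $h$, and $\mathcal R(h_0)=\mathcal R(h_0+k_\e)=0$. The $2$-jets of $k_\e$, $h-h_0$ and $q_\e$ are $O(\e)$, $O(r^2)$ and $O(\e r^2)$. Taking a mixed second difference gives
\[\mathcal R(h_\e)=\mathcal R(h)+O(\e r^2).\]

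Next, $W_0\circ\Phi=W_0$, and the form $\cP(h_0,W_0)=-2\mu\,ds^2/\xx$ is invariant under $\Phi$. So $\cP(h_0+k_\e,W_0)=\cP(h_0,W_0)$. In coordinates $\cP(h,W)=\partial^2W-\Gamma(h)\,\partial W+Wh$, where the Christoffel symbols satisfy
\[\Gamma(h_\e)-\Gamma(h)=\Gamma(h_0+k_\e)-\Gamma(h_0)+O(\e r^3).\]
Since $\partial W=O(r)$ and $W-W_0=O(r^6)$, we conclude that
\[\cP(h_\e,W)=\cP(h,W)+O(\e r^4).\]
For small $\e$, both errors are absorbed by the margins in (ii).
\end{proof}

\subsection{The cone}
Fix a small $\e$. For large $N$ put
\begin{equation}\label{alpha}
n=N+5,\qquad\alpha=\frac{n-p}{n-p+\kappa}<1.
\end{equation}
Then $\alpha^{-2}=1+2\kappa/N+O(N^{-2})$. Let $\chi_0$ be a cutoff equal to $1$ near $0$ and supported where $ZF>0$, and set
\[h_N=h_\e-\frac{\chi_0r^2}N\Bigl(h_\e-\frac{\theta\otimes\theta}{ZF}\Bigr).\]
We still have $h_N(Z,\cdot)=\theta$. With a constant $L$ to be chosen, define $\xi_N$ and $W_N$ by
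\begin{equation}\label{WN}
e^{\xi_N}\vol_{h_N}=G^{2-p}e^{-L|A|^2}\nu,\qquad W_N=We^{\xi_N/N}.
\end{equation}

\begin{lem}\label{curv}
If $L$ is large and then $N$ is large, we have $\sec_{h_N}\ge\alpha^{-2}$ and $\nabla^2_{h_N}W_N+\alpha^{-2}W_Nh_N\le0$.
\end{lem}

\begin{proof}
Near $0$, $h_N-h_\e=-N^{-1}\bigl(r^2(ds^2+|dz|^2)+O(r^3)\bigr)$. For orthonormal $v,w$ at $0$, this raises the curvature of their plane by
\[N^{-1}\bigl(2-dt(v)^2-dt(w)^2\bigr)\ge N^{-1}.\]
By continuity $\sec_{h_N}\ge1+1/(2N)$ on a fixed neighborhood of $0$. Elsewhere $\sec_{h_\e}$ exceeds $1$ by a fixed amount. Since $\kappa<1/4$, the first inequality follows.

We have $\xi_N=\xi+O(1/N)$, where $\xi$ is defined by \eqref{WN} with $h_\e$ in place of $h_N$. Hence
\[\nabla^2_{h_N}W_N+\alpha^{-2}W_Nh_N=\cP(h_\e,W)+N^{-1}\mathcal Q+O(N^{-2})\]
for a smooth form $\mathcal Q$. The form $\cP(h_\e,W)$ is nonpositive, and its only null vectors are the vectors at $0$ with $ds=0$. On these vectors
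\[\mathcal Q=\nabla^2\xi+2\kappa|dx|^2,\]
because $W(0)=1$, $dW(0)=0$ and $h_N-h_\e=O(r^2)$. By compactness it suffices to make $\mathcal Q$ negative definite on them. The factor $e^{-L|A|^2}$ contributes $-2L|dz|^2$. So, for large $L$, we only need $\mathcal Q(\partial_t,\partial_t)<0$ at $0$.

Write $\nu=e^{\xi_0}\vol_{h_0}$. Since $\dv_{h_0}Z_0=-4F_0$, part (iv) gives $Z\xi_0=-\kappa F+O(r^3)$. By symmetry $Z$ is tangent to the $t$-axis, so there $\xi_0=\xi_0(0)-\kappa t^2/2+O(t^3)$. By Lemma \ref{tw}, $\vol_{h_\e}/\vol_{h_0}=1+\e^2t^2+O(t^4)$ on the axis, and $\nabla_{\partial_t}\partial_t=0$ at $0$. As $G=1+O(r^4)$, we find
\[\mathcal Q(\partial_t,\partial_t)=(-\kappa-2\e^2)+2\kappa=-\e^2<0.\qedhere\]
\end{proof}

The last line is where the twist is essential. Without the term $-2\e^2$ we would need $\kappa\le0$, that is, $\alpha\ge1$.

\subsection{Proof of Theorem \ref{main}}
Let $X$ be the cone over $(M,\alpha^{-2}h_N)\times_{c_0W_N}S^N$, with $c_0>0$ small. By Lemma \ref{curv} and Theorem \ref{AB}, it is an $n$-dimensional Alexandrov space of nonnegative curvature.

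The function $W_N$ is comparable to the distance from $\partial M$. So a diffeomorphism of $M$ onto a hemisphere induces a bi-Lipschitz map of the link onto $S^{N+4}$. Thus $X$ is as in Lemma \ref{cal}, with $\mathcal S=\R^4\subset\R^n$.

Define maps into $\R\times\C=\R^3$, independent of the $S^N$ variable, by
\[e=\bigl(\sqrt{1-\e|A|^2},\ i\sqrt\e\,A\bigr),\qquad w=\bigl(0,\ \sqrt\e\,\rho^\alpha WA\bigr),\qquad u=\rho^\alpha F\,e+w.\]
Since $|e|=1$ and $(iA)\cdot A=0$,
\[\sigma:=e\cdot du=d(\rho^\alpha F)+\e\rho^\alpha W\beta=\alpha\rho^{\alpha-1}F\,d\rho+\rho^\alpha\theta.\]
Because $Z$ is $h_N$-dual to $\theta$, we get
\[\sigma^\sharp=\alpha\rho^{\alpha-1}\bigl(F\partial_\rho+\alpha\rho^{-1}Z\bigr),\qquad|\sigma|=\alpha\rho^{\alpha-1}G.\]
By \eqref{ZW} and $ZA=0$, the field $\sigma^\sharp$ annihilates $A$ and $\rho^\alpha W$. Hence it annihilates $e$ and $w$.

Write $du=e\otimes\sigma+\mathcal L$. The linear map $\mathcal L$ is the part of $\rho^\alpha F\,de+dw$ orthogonal to $e$. It vanishes on $\sigma^\sharp$, and $\|\mathcal L\|\le C\sqrt\e\,|\sigma|$ with $C$ independent of small $\e$ and large $N$. For small $\e$ this gives $\|du\|=|\sigma|$. So
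\[\Sigma=|\sigma|^{p-2}e\otimes\sigma^\sharp\]
satisfies the last two conditions in \eqref{stress}, and $\dv\Sigma=e\dv(|\sigma|^{p-2}\sigma^\sharp)$.

The volume of $X$ is a constant times $\rho^{n-1}d\rho\,W_N^N\vol_{h_N}\vol_{S^N}$. By \eqref{WN},
\[G^{p-2}W_N^N\vol_{h_N}=W^Ne^{-L|A|^2}\nu.\]
By \eqref{ZW} and (iv), the divergence of $Z$ with respect to this density is $-(N+4+\kappa)F=-(n-1+\kappa)F$. Therefore $\dv(|\sigma|^{p-2}\sigma^\sharp)$ is a multiple of
\[n-1+(\alpha-1)(p-1)-\alpha(n-1+\kappa)=n-p-\alpha(n-p+\kappa),\]
which vanishes by \eqref{alpha}. For large $N$ we have $\alpha>1-1/p$, and Lemma \ref{cal} completes the proof.\qed

\section{A counterexample in dimension four}\label{four}

\begin{proof}[Proof of Theorem \ref{ricci}]
Write points of $S^3$ as $(\sin\omega\,e^{i\phi},\cos\omega\,e^{i\phi'})$ with $0\le\omega\le\pi/2$, and put $y=\sin^2\omega$. Consider
\[h=e^{2c}d\omega^2+\sin^2\!\omega\,d\phi^2+e^{2b}\cos^2\!\omega\,d\phi'^2,\qquad c=-\e y^2,\quad b=-\tfrac\e4(1+y+2y^2).\]
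This metric is smooth, since $c=0$ at $y=0$ and $b=c$ at $y=1$. The curvature operator is diagonal, and the three coordinate planes have curvatures $1+\e k_j+O(\e^2)$, where
\[k_1=6y^2-4y,\qquad k_2=\tfrac12+4y-6y^2,\qquad k_3=\tfrac12+\tfrac32y.\]
The sums
\[k_1+k_2=\tfrac12,\qquad k_1+k_3=6y^2-\tfrac52y+\tfrac12,\qquad k_2+k_3=1+\tfrac{11}2y-6y^2\]
are positive on $[0,1]$. So $\operatorname{Ric}_h>2$ for small $\e>0$, and $\alpha^{-2}h$ has Ricci curvature at least $2$ for all $\alpha<1$ close to $1$. The cone $X$ over $(S^3,\alpha^{-2}h)$ is then an RCD$(0,4)$ space \cite{Ke}.

Put
\[G=\exp\int_0^\omega(e^c-1)\cot\omega\,d\omega,\qquad f=\rho^\alpha G\sin\omega,\qquad u=fe^{i\phi}.\]
Then $|\nabla f|=f|\nabla\phi|=\alpha\rho^{\alpha-1}G=:g$. So both singular values of $du$ equal $g$. Let $e_1$ and $e_2$ be the unit vectors in the directions of $\nabla f$ and $\nabla\phi$. For a function $\lambda(\omega)\in[0,1]$, the field
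\[\Sigma=g^{p-1}\bigl(\lambda\,e^{i\phi}\otimes e_1+(1-\lambda)\,ie^{i\phi}\otimes e_2\bigr)\]
satisfies the last two conditions in \eqref{stress}. Moreover,
\[f\dv\Sigma=e^{i\phi}\bigl(\dv(\lambda V)-g^p\bigr),\]
where
\[V=g^{p-1}fe_1=g^p\bigl(\alpha^{-1}\rho\sin^2\!\omega\,\partial_\rho+e^{-c}\sin\omega\cos\omega\,\partial_\omega\bigr).\]
We compute $\dv V=g^p\,\mathsf d(\omega)$ with
\[\mathsf d=\frac{4+p(\alpha-1)}\alpha\sin^2\!\omega+e^{-c}\bigl(2\cos2\omega+\sin\omega\cos\omega\,(b+p\log G)'\bigr).\]
As $\e\to0$ and $\alpha\to1$ we have $\mathsf d\to2$ uniformly, so we may assume $\mathsf d\ge1$.

In the variable $\tau\in\R$ given by $d\tau=e^c\,d\omega/(\sin\omega\cos\omega)$, the equation $\dv\Sigma=0$ becomes $d\lambda/d\tau+\mathsf d\,\lambda=1$. It has the solution
\[\lambda(\tau)=\int_{-\infty}^\tau\exp\Bigl(-\int_{\tau'}^\tau\mathsf d\Bigr)d\tau'\in(0,1].\]
Lemma \ref{cal} now applies, with $\mathcal S$ the union of the two planes $\omega=0$ and $\omega=\pi/2$.
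\end{proof}

\section{Lipschitz regularity in dimension two}\label{plane}

Let $Y$ be a complete CAT(0) space and let $u$ be a minimizer of $E^2$ on the planar disc $B_2=B(0,2)$. Write $g=g_u$. The squared metric differential of a Sobolev map $v$ into $Y$ is a quadratic form $Q_v$ \cite{KS}. Its largest eigenvalue is $g_v^2$, and the Korevaar--Schoen energy is a multiple of $\int\operatorname{tr}Q_v$. Put $\operatorname{Jac}v=\sqrt{\det Q_v}$.

We recall a standard fact; compare \cite{LW,GX}. Contracting $u$ along geodesics towards $y\in Y$ by the fraction $\zeta^2$, for a cutoff $\zeta$, gives
\[\int\zeta^2g^2\le4\int d(u,y)^2|\nabla\zeta|^2.\]
By the Sobolev--Poincar\'e inequality and Gehring's lemma, $g\in L^q_{\rm loc}$ for some $q>2$. In particular, minimizers are continuous.

\begin{lem}\label{hopf}
Almost everywhere in $B(0,1)$, the inequality $g^2>\Lambda:=E^2(u)/\pi$ implies $\operatorname{Jac}u=g^2$.
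\end{lem}

\begin{proof}
Let $\mathcal M(x)$ be the set of unit eigenvectors of $Q_u(x)$ for its largest eigenvalue. For $\xi\in C_c^\infty(B_2,\R^2)$, the right derivative of $E^2(u\circ(\mathrm{id}+\tau\xi)^{-1})$ at $\tau=0$ is
\[\int g^2\max_{e\in\mathcal M(x)}\langle I-2e\otimes e,d\xi\rangle\ge0.\]
This expression is a continuous sublinear functional of the matrix field $d\xi\in L^1(g^2dx)$. By the Hahn--Banach theorem there is a divergence-free matrix field $H$ with
\[H(x)\in g^2(x)\operatorname{conv}\{I-2e\otimes e:e\in\mathcal M(x)\}\qquad\text{almost everywhere}.\]
It is symmetric and trace free, so $H_{11}-iH_{12}$ is holomorphic. As $\|H\|\le g^2$, the mean value property gives $\|H\|\le\Lambda$ on $B(0,1)$. Where the eigenvalues of $Q_u$ are distinct we have $\|H\|=g^2$, and the lemma follows.
\end{proof}

A continuous map $v$ from a closed disc to $Y$ is \emph{length-minimizing} if no other continuous map with the same boundary values weakly shortens the image of every curve. Let $d_v(x,y)$ be the infimum of the lengths of $v\circ\gamma$ over all curves $\gamma$ from $x$ to $y$. We use the following theorem of Lytchak and Wagner \cite{LWa}, which builds on Petrunin and Stadler \cite{PS}:

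\smallskip
\emph{If $v$ is length-minimizing, has rectifiable boundary curve, and $d_v$ is continuous, then the metric space associated with $d_v$ is $\mathrm{CAT}(0)$.}

\begin{lem}\label{iso}
For $x\in B(0,\frac12)$, almost every $r<\frac12$, and $B=B(x,r)$,
\[\int_{B\cap\{g^2>\Lambda\}}g^2\le\frac1{4\pi}\Bigl(\int_{\partial B}g\Bigr)^2.\]
\end{lem}

\begin{proof}
For almost every $r$, the curve $u|_{\partial B}$ has length $L\le\int_{\partial B}g<\infty$. Consider the maps $w\in N^{1,2}(B_2,Y)$ with $w=u$ outside $B$ and $g_w\le g$. All of them are minimizers with $g_w=g$. This class is closed under geodesic midpoints and $L^2$ limits. The Korevaar--Schoen energy is lower semicontinuous and uniformly convex on it \cite[\S2.2]{KS}, and so has a unique minimizer $v$. By Lemma \ref{hopf} applied to $v$, it suffices to prove that $\int_B\operatorname{Jac}v\le L^2/4\pi$.

A map $w$ that weakly shortens all curves belongs to the class and has $Q_w\le Q_v$. Hence $v|_{\bar B}$ is length-minimizing. Since $g\in L^q$ with $q>2$, averaging over pencils of curves gives $d_v(y,y')\le C|y-y'|^{1-2/q}$. So the associated space $\mathcal Z$ is CAT(0), and the projection $P\colon\bar B\to\mathcal Z$ is continuous. The curves $P\circ\gamma$ and $v\circ\gamma$ always have equal length. Thus $P\in N^{1,q}$ and $Q_P=Q_v$.

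The fibers of $P$ are connected: two points of a fiber are joined by curves of arbitrarily small $v$-length, and a Hausdorff limit of these lies in the fiber. No fiber separates the plane. Otherwise we could replace $v$ by a constant on a bounded complementary component. Then $v$ would already be constant there, and the component would lie in the fiber.

As $q>2$, the map $P$ has Lusin's property, and the area formula gives
\[\int_B\operatorname{Jac}v=\int_{\mathcal Z}\#P^{-1}(z)\,d\mathcal H^2(z).\]
So almost every fiber is finite, hence a single point $y$, and $y\notin\partial B$ because $\mathcal H^2(P(\partial B))=0$. For such $z=P(y)$, the Vietoris--Begle theorem shows that $P\colon\bar B\setminus\{y\}\to\mathcal Z\setminus\{z\}$ induces an isomorphism in \v Cech cohomology. Therefore the loop $P|_{\partial B}$ is not contractible in $\mathcal Z\setminus\{z\}$.

By Reshetnyak's majorization theorem, this loop is filled by a $1$-Lipschitz image of a convex plane domain of perimeter $L$. The filling contains all the points $z$ above, and its area is at most $L^2/4\pi$.
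\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We first treat $B_2$. If $u$ is nonconstant, rescale $Y$ so that $\Lambda=1$. Fix $x\in B(0,\frac12)$. Let $\Psi(r)$ be the mean of $g^2-\mathbf 1_{\{g\le1\}}$ over $B(x,r)$. Let $a$, $\bar g$ and $\theta$ be the means of $g^2$, $g$ and $\mathbf 1_{\{g\le1\}}$ over $\partial B(x,r)$. For almost every $r$, differentiation and Lemma \ref{iso} give
\[r\Psi'=2(a-\theta-\Psi),\qquad\Psi\le\bar g^2\le a.\]
By the Cauchy--Schwarz inequality, $\bar g\le\sqrt{(1-\theta)a}+\theta$. If $\Psi(r)\ge8$, then $a\ge8$, and so
\[\Psi\le(1-\theta)a+2\theta\sqrt a+\theta\le a-\theta.\]
Thus $\max\{\Psi,8\}$ is nondecreasing. Since $\Psi(\frac12)\le4$, we have $\Psi\le8$ for all $r\le\frac12$. Letting $r\to0$ gives $g^2\le9\Lambda\le3E^2(u)$ almost everywhere in $B(0,\frac12)$. So $u$ is Lipschitz there.

Now let $\Omega$ lie in an Alexandrov surface of curvature at least $-\kappa$, where $\kappa\ge0$. By Reshetnyak's theorem \cite{Re,Tr}, near each interior point the metric has the form $e^{2\lambda}|dx|^2$, where $-\Delta\lambda$ is the curvature measure. Its atoms are smaller than $2\pi$, so $e^{2\lambda}\in L^{q'}_{\rm loc}$ for some $q'>1$. Moreover, $-\Delta\lambda\ge-\kappa e^{2\lambda}$; see \cite{Ri}. Hence $\lambda$ is the sum of a superharmonic function and a continuous one, and is locally bounded below.

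Lengths are multiplied by $e^\lambda$ and area by $e^{2\lambda}$, so $E^2$ is the same for both metrics. Therefore $u$ is a minimizer in the Euclidean chart and is locally Lipschitz there. As $\lambda$ is locally bounded below, $u$ is locally Lipschitz on $\Omega$.
\end{proof}

\end{document}
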